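\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Hierarchical Lifshits tails without bracketing]{Lifshits tails in the hierarchical Anderson model without bracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kuttruf and M\"uller: at the top of its spectrum, the homogeneous hierarchical Anderson model has a Lifshits tail whose exponent is half the spectral dimension. The proof works directly with a spectral projection of the infinite-volume operator. Its tools are the spectral theorem, the Cauchy--Schwarz inequality and the bound $1+t\le \e^{t}$.
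\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The hierarchical Laplacian has its origin in Dyson's work on long-range ferromagnets \cite{Dys}. Adding an independent random potential to it gives the hierarchical Anderson model. Bovier \cite{Bov} studied the density of states of this model, and Molchanov \cite{Mol} and Kritchevski \cite{Kri} proved localisation results for it. Kuttruf and M\"uller \cite[Thm.~2.6]{KuMu} showed that, on a homogeneous structure of spectral dimension $d_s$, its integrated density of states has a Lifshits tail with exponent $d_s/2$.

Their proof, the only one we know of, follows the scheme of Kirsch and Martinelli \cite{KiMa} and Simon \cite{Sim}. It constructs Dirichlet and Neumann restrictions to finite clusters, obtains the limit of their eigenvalue counting functions from the ergodic theorem for amenable groups, and deduces a bracketing inequality. It then truncates the potential, estimates the top eigenvalue by Temple's inequality, and ends with a large-deviation bound. In this scheme the eigenvalue estimate can be shortened by using Thirring's inequality, as Schumacher and Veseli\'c \cite{ScVe} do for breather potentials. The finite-volume operators and the bracketing remain, however. They also underlie later work on fractional Laplacians \cite{GeRo} and on more general graphs \cite{SWZ}.

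In this paper we prove the same theorem, under the same hypotheses, without finite-volume operators, ergodic theorem, bracketing, truncation, or the inequalities of Temple and Thirring. We consider the spectral projection $P$ onto energies within $E$ of the edge, and estimate its off-diagonal entries by its diagonal entries with random weights. After averaging, this gives Lemma~\ref{key}, from which the upper bound on the tail follows in one line. The lower bound comes from applying $P$ to one trial function.

Several ingredients have precedents. Lyons and Oveis Gharan \cite{LyOv} bound spectral measures of deterministic graph Laplacians through the energy of the vectors $P\delta_x$, the so-called spectral embedding, and our starting inequality \eqref{energy} is of this kind. Averages of the reciprocal of a shifted potential, as in Lemma~\ref{key}, also arise from Thirring's inequality \cite{KiMa,ScVe}. The exponential moment in \eqref{chernoff} is a weighted form of Chernoff's bound. The trial function and the event used for the lower bound are the customary ones, as in \cite{KuMu}. What we have not found in the literature is Lemma~\ref{key} and its use as a replacement for the finite-volume analysis.

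Section~\ref{model} describes the model and states the theorem. Section~\ref{projection} contains the main inequality, and Sect.~\ref{proof} derives the theorem from it. The appendix verifies that all sites of the model are statistically equivalent.

\section{Model and result}\label{model}

Let $\X$ be a countably infinite set and $n\ge2$ an integer. A \emph{homogeneous hierarchical structure of degree $n$} is a sequence of partitions of $\X$, indexed by $r\in\mathbb{N}_0$, whose members are called \emph{clusters of rank $r$} and satisfy:
\begin{enumerate}
\item[(H1)] the clusters of rank $0$ are the one-point sets;
\item[(H2)] each cluster of rank $r\ge1$ splits into $n$ clusters of rank $r-1$;
\item[(H3)] any two points lie in a common cluster.
\end{enumerate}
We write $Q_r(x)$ for the cluster of rank $r$ that contains $x$. We fix a point $0\in\X$ and put $Q_r:=Q_r(0)$, so that $|Q_r|=n^r$.

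Given weights $p_s>0$ with $\sum_{s\ge1}p_s=1$, the \emph{hierarchical Laplacian} on $\ell^2(\X)$ is
\begin{equation}\label{laplace}
\Delta:=\sum_{s=1}^\infty p_s\Av_s,\qquad (\Av_s\psi)(x):=n^{-s}\sum_{y\in Q_s(x)}\psi(y).
\end{equation}
Each $\Av_s$ is an orthogonal projection, and hence $0\le\Delta\le1$.

\begin{definition}
If there are constants $C_1,C_2>0$ and $\rho>1$ with
\begin{equation}\label{decay}
C_1\rho^{-r}\le p_r\le C_2\rho^{-r}\qquad\text{for all large } r,
\end{equation}
then $d_s:=2\ln n/\ln\rho$ is called the \emph{spectral dimension}. Thus $|Q_r|=(\rho^{r})^{d_s/2}$.
\end{definition}

The \emph{hierarchical Anderson model} is the random operator $H^\omega:=\Delta+V^\omega$, where $(V^\omega\psi)(x):=\omega_x\psi(x)$. The variables $\omega_x$, $x\in\X$, take values in a compact interval $[v_-,v_+]$ and are independent with common law $\PP_0$. We denote their joint law by $\PP$ and the expectation by $\EE$. As in \cite{KuMu}, we assume that
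\begin{equation}\label{nontrivial}
\PP_0(\{v\})<1\qquad\text{for all } v\in\mathbb{R},
\end{equation}
and that, for some $C,\mu>0$,
\begin{equation}\label{tail}
F(\varepsilon):=\PP_0([v_+-\varepsilon,v_+])\ge C\varepsilon^\mu\qquad\text{for all small }\varepsilon>0.
\end{equation}
Let $\chi_B$ be the indicator function of a set $B$, and let $\delta_x:=\chi_{\{x\}}$. The \emph{integrated density of states} is
\begin{equation}\label{ids}
N(\lambda):=\EE\bigl[\langle\delta_0,\chi_{]-\infty,\lambda]}(H^\omega)\delta_0\rangle\bigr],\qquad\lambda\in\mathbb{R}.
\end{equation}
Since $H^\omega\le1+v_+$, we have $N(1+v_+)=1$.

\begin{theorem}[Kuttruf and M\"uller]\label{main}
Assume \eqref{decay}, \eqref{nontrivial} and \eqref{tail}. Then there are $c_1,c_2>0$ such that, for all small $E>0$,
\begin{equation}\label{twosided}
c_1E^{-d_s/2}\le-\ln\bigl[1-N(1+v_+-E)\bigr]\le c_2E^{-d_s/2}\,|\ln E|.
\end{equation}
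In particular,
\begin{equation}\label{limit}
\lim_{E\searrow0}\frac{\ln\bigl|\ln[1-N(1+v_+-E)]\bigr|}{\ln E}=-\frac{d_s}{2}.
\end{equation}
\end{theorem}

\begin{remark}
The picture behind the proof in Sect.~\ref{proof} is as follows. States within $E$ of the edge can vary only a little over a cluster $Q_r$ with $p_r\gg E$. Their weight at the single site $0$ therefore feels the potential on all of $Q_r$, and must come from samples in which the potential is unusually high there. This weight never exceeds $1$, so its mean is as small as such samples are rare.
\end{remark}

\section{An inequality for the spectral projection}\label{projection}

We fix $E>0$, suppress $\omega$, and measure energies downwards from the edge:
\[
W_x:=v_+-\omega_x\ge0,\qquad A:=1+v_+-H=1+W-\Delta\ge0 .
\]
Here $W$ is multiplication by $W_x$. Let
\[
P:=\chi_{[0,E[}(A),\qquad u_x:=\langle\delta_x,P\delta_x\rangle=\|P\delta_x\|^2\in[0,1].
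\]
By \eqref{ids}, the quantity to be estimated is
\begin{equation}\label{nu}
\nu(E):=1-N(1+v_+-E)=\EE[u_0],
\end{equation}
and the spectral theorem gives
\begin{equation}\label{spectral}
AP\le EP\qquad\text{and}\qquad A\ge E(1-P).
\end{equation}
Next, we set $J_y:=(\Delta\delta_0)(y)=\sum_{s\ge1}p_s|Q_s|^{-1}\chi_{Q_s}(y)$ and observe that
\begin{equation}\label{kernel}
J_y\ge0,\qquad\sum_{y\in\X}J_y=1,\qquad J_y\ge\frac{p_r}{|Q_r|}\quad\text{for } y\in Q_r,\ r\in\mathbb{N}.
\end{equation}
The following consequence of symmetry is checked in the appendix.

\begin{lemma}\label{stationary}
The law of the pair $(W_x,u_x)$ is the same for all $x\in\X$.
\end{lemma}

We can now prove the main inequality.

\begin{lemma}\label{key}
With $\xi_y:=W_y/(1+W_y)$ we have
\begin{equation}\label{keyeq}
\EE\Bigl[u_0\sum_{y\in\X}J_y\,\xi_y\Bigr]\le2E\;\EE[u_0].
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{spectral} yields
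\begin{equation}\label{energy}
Eu_0\ge\langle A\delta_0,P\delta_0\rangle=(1+W_0)u_0-\sum_yJ_y\langle P\delta_y,P\delta_0\rangle .
\end{equation}
By the Cauchy--Schwarz inequality and $2ab\le a^2+b^2$,
\[
2\,|\langle P\delta_y,P\delta_0\rangle|\le2\sqrt{u_yu_0}\le(1+W_y)u_y+\frac{u_0}{1+W_y}.
\]
We insert this into \eqref{energy} and take expectations. Lemma~\ref{stationary} shows that $m:=\EE[(1+W_y)u_y]$ does not depend on $y$. As $\sum_yJ_y=1$, we get
\[
2E\;\EE[u_0]\ge2m-m-\EE\Bigl[u_0\sum_y\frac{J_y}{1+W_y}\Bigr]
=m-\EE[u_0]+\EE\Bigl[u_0\sum_yJ_y\,\xi_y\Bigr].
\]
Since $m\ge\EE[u_0]$, this proves \eqref{keyeq}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\noindent(a)\quad\emph{Upper bound.}\quad
Let $r\in\mathbb{N}$, and put $S:=\sum_{y\in Q_r}\xi_y$ and $T:=2E|Q_r|/p_r$. Lemma~\ref{key} and \eqref{kernel} give $\EE[u_0S]\le T\,\EE[u_0]$. Using $1+t\le\e^t$ and $0\le u_0\le1$, and then the independence of the $\xi_y$, we obtain
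\begin{equation}\label{chernoff}
\nu(E)\le\EE\bigl[u_0(1+T-S)\bigr]\le\EE\bigl[\e^{T-S}\bigr]=\e^{-|Q_r|(\gamma-2E/p_r)},
\end{equation}
where $\gamma:=-\ln\EE[\e^{-\xi_0}]$. This constant is strictly positive, because $\xi_0\ge0$ and, by \eqref{nontrivial}, $\xi_0>0$ with positive probability.

\medskip
\noindent(b)\quad\emph{Lower bound.}\quad
Let $r\in\mathbb{N}$ satisfy $\sum_{s>r}p_s\le E/4$, and let $\psi:=|Q_r|^{-1/2}\chi_{Q_r}$. Since $\Av_s\psi=\psi$ for $s\le r$, we have $\langle\psi,(1-\Delta)\psi\rangle\le E/4$. Consider the event that $W_x\le E/4$ for all $x\in Q_r$, which has probability $F(E/4)^{|Q_r|}$. On this event $\langle\psi,A\psi\rangle\le E/2$. The second inequality in \eqref{spectral} and the Cauchy--Schwarz inequality then give
\[
\frac12\le\|P\psi\|^2=\frac1{|Q_r|}\Bigl\|\sum_{x\in Q_r}P\delta_x\Bigr\|^2\le\sum_{x\in Q_r}u_x .
\]
The last sum is always non-negative, and its expectation is $|Q_r|\,\nu(E)$ by Lemma~\ref{stationary}. Hence
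\begin{equation}\label{lower}
\nu(E)\ge\frac{F(E/4)^{|Q_r|}}{2|Q_r|}.
\end{equation}

\medskip
\noindent(c)\quad\emph{Choice of the rank.}\quad
Both ranks chosen below tend to infinity as $E\searrow0$, so \eqref{decay} applies to them for small $E$.

In \eqref{chernoff} we take the largest $r$ with $C_1\rho^{-r}\ge4E/\gamma$. Then $2E/p_r\le\gamma/2$ and $\rho^r>C_1\gamma/(4\rho E)$, whence
\[
-\ln\nu(E)\ge\frac\gamma2\,|Q_r|\ge\frac\gamma2\Bigl(\frac{C_1\gamma}{4\rho E}\Bigr)^{d_s/2}.
\]

In \eqref{lower} we take the smallest $r$ with $C_2\rho^{-r}/(\rho-1)\le E/4$. Then $\sum_{s>r}p_s\le E/4$ and $\rho^r<4\rho C_2/((\rho-1)E)$. From $\ln(2|Q_r|)\le|Q_r|$ and \eqref{tail} we conclude that
\[
-\ln\nu(E)\le|Q_r|\bigl(1-\ln F(E/4)\bigr)
\le\Bigl(\frac{4\rho C_2}{(\rho-1)E}\Bigr)^{d_s/2}\Bigl(1-\ln C+\mu\ln\frac4E\Bigr).
\]

These two estimates are \eqref{twosided}. Taking logarithms once more gives $\ln|\ln\nu(E)|=-\frac{d_s}{2}\ln E+O(\ln|\ln E|)$, and \eqref{limit} follows.\qed

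\appendix

\section{Stationarity}

We use the group structure on $\X$ described in the appendix of \cite{KuMu}.

\begin{proof}[Proof of Lemma~\ref{stationary}]
In each cluster of rank $s\ge1$, label the $n$ subclusters of rank $s-1$ by the elements of $\mathbb{Z}/n\mathbb{Z}$. If one of them contains the point $0$, give it the label zero. Assign to $y\in\X$ the sequence of labels of $Q_0(y),Q_1(y),\dots$. By (H1)--(H3), this identifies $\X$ with the additive group of finitely supported sequences in $\mathbb{Z}/n\mathbb{Z}$. The set $Q_r$ becomes the subgroup of sequences that vanish after the first $r$ entries, and the clusters of rank $r$ become its cosets.

Translations therefore permute the clusters of each rank, so the unitary operator $(U\psi)(y):=\psi(x+y)$ commutes with $\Delta$. It follows that $UH^\omega U^*=H^{\omega'}$, where $\omega'_y:=\omega_{x+y}$. Since $U\delta_x=\delta_0$, the pair $(W_x,u_x)$ evaluated at $\omega$ equals the pair $(W_0,u_0)$ evaluated at $\omega'$. Finally, $\omega'$ has the same law as $\omega$.
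\end{proof}

\end{document}
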